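\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\Cl}{Cl}

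\title{Primitive invariants and the principal decomposition:\\ on a conjecture of Hitchin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex simple Lie algebra has primitive invariant alternating forms of degrees $2m_i+1$, and under a principal $\fsl_2$ it splits into simple modules of dimensions $2m_i+1$. Kostant's Clifford algebra conjecture, now a theorem, relates these two structures through the Harish-Chandra projection. Hitchin conjectured that each primitive form is moreover nonzero on a simple summand of the matching dimension. We prove Hitchin's conjecture in all degrees for $G_2$, $F_4$, $E_6$ and $E_7$, and in all degrees but one for $E_8$. We also prove it for every simple Lie algebra in prime degree, and, in any given degree, for all but finitely many simple Lie algebras. The proofs use reduction modulo a suitable prime and a count of weighted paths. They need no computer calculation.
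\end{abstract}

\section{Introduction}

Let $\g=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$ be a complex simple Lie algebra of rank $r$, with Weyl group $W$ and exponents $m_1,\dots,m_r$. The integers $2m_i+1$ occur twice in its structure: as dimensions in the principal decomposition (\S\ref{sub:principal}), and as degrees of primitive invariants (\S\ref{sub:primitive}). Two conjectures ask for a direct link between these occurrences. The first is due to Kostant. It is now proved, and it is the subject of the paper of Kusumastuti and Moreau \cite{KM} from which we start. The second is due to Hitchin (\S\ref{sub:hitchin}), and it is the subject of the present paper.

\subsection{The principal decomposition}\label{sub:principal}
Fix a Chevalley basis of $\g$, with simple root vectors $e_i,f_i$. Let $(\,,)$ be the invariant form for which long roots have square length $2$. Let $\rho$ and $\check\rho$ be the half-sums of the positive roots and coroots, and write $2\check\rho=\sum c_i\check\alpha_i$. The elements
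\[
e=\sum e_i,\qquad h=2\check\rho,\qquad f=\sum c_if_i
\]
span a principal subalgebra $\s\cong\fsl_2$. By \cite{Kos59}, $\g=\bigoplus_{i=1}^rV_i$, where $V_i$ is a simple $\s$-module of dimension $2m_i+1$. The lines $V_i\cap\h$, ordered by the exponents, define the principal filtration of $\h$ when $\g$ is simply laced. In the other types that filtration is defined through the Langlands dual algebra.

\subsection{Primitive forms and the Clifford filtration}\label{sub:primitive}
The algebra $(\Ext\g^*)^\g$ is the exterior algebra of its space of primitive forms, which has a basis in degrees $2m_i+1$. Throughout the paper we write $d=2m+1$. For a finite-dimensional representation $\pi$ of $\g$, set
\begin{equation}\label{eq:omega}
\omega_\pi(y_1,\dots,y_d)=\frac1d\sum_{\sigma\in\mathfrak S_d}\sgn(\sigma)\,\tr\big(\pi(y_{\sigma(1)})\cdots\pi(y_{\sigma(d)})\big).
\end{equation}
This is a nonzero multiple of the transgression of the invariant polynomial $\tr\pi^{m+1}$. Hence it is primitive, and it is nonzero exactly when $\tr\pi^{m+1}$ is not a polynomial in invariants of lower degree; see \cite{Kos97,Mei}.

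Let $q\colon\Ext\g\to\Cl(\g)$ be the quantisation map and $\hc_{\rm odd}\colon\Cl(\g)\to\Cl(\h)$ the odd Harish-Chandra projection. Kostant conjectured that $\hc_{\rm odd}\circ q$ carries the degree filtration of the primitive forms to the principal filtration. This was proved by Bazlov in type $A$, and in general by Joseph \cite{Jos1,Jos2} and Alekseev--Moreau \cite{AM}, building on \cite{Baz,Rohr}. A different proof in types $A$ and $C$ is given in \cite{KM}. We need the following graded form, which is deduced from the filtered one in \cite{AM}.

\begin{theorem}[Kostant's conjecture]\label{th:kostant}
Let $\g$ be simply laced and let $\omega$ be primitive of degree $2m+1$. Then $\hc_{\rm odd}(q(\omega))$ lies in $\bigoplus_{m_i=m}V_i\cap\h$.
\end{theorem}

\subsection{Hitchin's conjecture}\label{sub:hitchin}
Theorem \ref{th:kostant} only involves the zero weight line of $V_i$. In his work on polyvector fields on moduli spaces of bundles \cite{Hit11}, Hitchin was led to evaluate $\omega$ on the whole of $V_i$. We state his conjecture as in \cite{BK}.

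\begin{conjecture}[Hitchin]\label{conj}
For every nonzero primitive form $\omega$ of degree $d$, there is a simple $\s$-submodule $V\subset\g$ of dimension $d$ such that $\omega$ is nonzero on the line $\Ext^dV$.
\end{conjecture}

Bushek and Kumar \cite{BK} reduced the conjecture to the simply laced case. Hitchin \cite{Hit23} returned to it from the point of view of calibrations and settled some cases. Recently Jia \cite{Jia} proved it for $\fsl_n$ in odd prime degree. The difficulty is that $\omega|_V$ is a sum of $(d-1)!$ signed terms, and that its sign is not uniform (Remark \ref{rem:sign}).

\subsection{Main results and strategy}

\begin{theorem}\label{th:main}
Conjecture \ref{conj} holds in degree $d=2m+1$ in each of the following cases:
\begin{enumerate}
\item $\g$ is exceptional and $(\g,d)\ne(E_8,35)$;
\item $d$ is prime and $\g$ is any simple Lie algebra;
\item $d$ is arbitrary and $\g$ is classical, outside a set of at most $3m(m-1)$ Lie algebras.
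\end{enumerate}
\end{theorem}

We do not prove the conjecture in full. What remains is degree $35$ for $E_8$ and, for each composite $d$, a finite and possibly empty list of classical algebras. That list is given by the integer roots of one polynomial, which we now introduce.

Let $\pi_n$ be the standard representation of $\fsl_n$, and let $n>m$. The summand of $\fsl_n$ of dimension $d$ has the basis $X_j=(\ad f)^j(e^m)/j!$, $0\le j\le2m$, where $e^m$ is a matrix power.

\begin{theorem}\label{th:classical}
There is a polynomial $\kappa_m\in\Z[T]$ of degree at most $m(m-1)$ such that
\[
\omega_{\pi_n}(X_0,\dots,X_{2m})=(-1)^m\,(m!)^2\binom{n+m}{2m+1}\,\kappa_m(n^2)\qquad\text{for all }n>m.
\]
It has the following properties.
\begin{enumerate}
\item $\kappa_m(m^2)\ne0$.
\item If $p=d$ is prime, then $p\nmid\kappa_m(n^2)$ for every integer $n$.
\item If $p=d+2$ is prime, then $p\nmid\kappa_m(n^2)$ whenever $2n\equiv\pm1\pmod p$.
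\end{enumerate}
\end{theorem}

The nonvanishing that results from (2) is Jia's theorem, and we claim no novelty for it. We include a proof because it follows at once from a congruence that we need in all types.

\begin{theorem}\label{th:exceptional}
Let $\g$ be exceptional, let $m>1$ be an exponent, and let $p\in\{d,d+2\}$ be prime. Assume that
\begin{equation}\label{eq:sep}
m'(m'+1)\not\equiv m(m+1)\pmod p\qquad\text{for every exponent }m'\ne m.
\end{equation}
If $p=d+2$, assume also that $p\nmid(e,f)$. Then Conjecture \ref{conj} holds in degree $d$.
\end{theorem}

\begin{theorem}\label{th:E7}
Conjecture \ref{conj} holds for $E_7$ in degree $15$.
\end{theorem}

\begin{proposition}
Theorems \ref{th:classical}, \ref{th:exceptional} and \ref{th:E7} imply Theorem \ref{th:main}.
\end{proposition}

\begin{proof}
In degree $3$ the primitive form is $(x,[y,z])$, which is nonzero on $\s$. So let $m>1$. For exceptional $\g$, Appendix \ref{app} lists a prime satisfying the hypotheses of Theorem \ref{th:exceptional} for every pair $(\g,d)$ except $(E_7,15)$ and $(E_8,35)$. Together with Theorem \ref{th:E7}, this gives (1), and also (2) for exceptional $\g$.

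Now let $\g$ be $\fsl_n$, $\fsp_n$ ($n$ even), or $\fso_n$ ($n$ odd). A principal subalgebra of $\g$ is principal in $\fsl_n$. If $m$ is an exponent of $\g$, then $e^m\in\g$, so the $X_j$ span the summand of $\g$ of dimension $d$. The primitive forms of degree $d$ make up a line, which contains the restriction of $\omega_{\pi_n}$. So the conjecture holds in degree $d$ if $\kappa_m(n^2)\neq0$.

Finally let $\g=\fso_{2r}$ and $n=2r-1$. Then $\s\subset\fso_n$ and $\g=\fso_n\oplus V'$, where $V'$ is the simple $\s$-module with basis $y_i=E_{i,2r}-E_{2r,i}$, $1\le i\le n$. The primitive forms are spanned by the forms $\omega_{\pi_{2r}}$ with $m$ odd and $m<n$, and by the transgression $\omega'$ of the Pfaffian, of degree $n$. Up to a nonzero factor, $\omega'(y_1,\dots,y_n)$ is the alternating sum of the polarised Pfaffians of $(y_{\sigma(1)},[y_{\sigma(2)},y_{\sigma(3)}],\dots,[y_{\sigma(n-1)},y_{\sigma(n)}])$. All terms of this sum are equal and nonzero, so $\omega'|_{V'}\ne0$. On the other hand $\omega_{\pi_{2r}}$ vanishes on $V'$, because conjugation by ${\rm diag}(1,\dots,1,-1)$ preserves this form of odd degree and acts by $-1$ on $V'$. Hence a primitive form involving $\omega'$ is nonzero on $V'$. Any other one is a multiple of $\omega_{\pi_{2r}}$, and it is nonzero on the span of the $X_j$ in $\fso_n$ if $\kappa_m(n^2)\ne0$.

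Statement (2) for classical $\g$ now follows from Theorem \ref{th:classical}(2). By Theorem \ref{th:classical}(1), the polynomial $\kappa_m$ is nonzero, so $\kappa_m(n^2)=0$ for at most $m(m-1)$ positive integers $n$. Each $n$ accounts for at most three Lie algebras, which proves (3).
\end{proof}

The idea of the proofs is to compare $\omega_\pi|_V$ modulo $p$ with a single trace, which is a value of the differential of $\tr\pi^{m+1}$. That value is controlled by the symmetric filtration of \cite{Rohr,KM}. For $p=d$ the comparison is an orbit count, in the spirit of Drisko's work on Latin squares \cite{Dri}. For $p=d+2$ it is obtained by discarding Jordan blocks of size $p$, an operation that goes back to Gelfand--Kazhdan \cite{GK} and Georgiev--Mathieu \cite{GM}. For $E_7$ and $p=23$, the same operation leaves only $\s$ and $V$. We then conclude by Hodge duality and Theorem \ref{th:kostant}.

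Section \ref{sec:gen} proves the two congruences, for any simple Lie algebra. Theorem \ref{th:classical} is proved in Section \ref{sec:classical}, and Theorems \ref{th:exceptional} and \ref{th:E7} in Section \ref{sec:exceptional}.

\section{General setting and two congruences}\label{sec:gen}

Let $V\subset\g$ be a simple $\s$-submodule of dimension $d=2m+1$, with highest weight vector $x_0$. Set
\[
x_j=\frac{(\ad f)^jx_0}{j!},\qquad x(t)=\exp(t\ad f)\,x_0=\sum_{j=0}^{2m}t^jx_j .
\]
Then $[e,x_j]=(2m-j+1)x_{j-1}$. Moreover $(x_j,x_k)=0$ unless $j+k=2m$, and
\begin{equation}\label{eq:gram}
(x_j,x_{2m-j})=(-1)^j\binom{2m}j(x_0,x_{2m}).
\end{equation}
For a representation $\pi\colon\g\to\End E$, put
\[
\omega_\pi(V)=\omega_\pi(x_0,\dots,x_{2m}),\qquad c=\tr\big(\pi(x_0)\pi(f)^m\big).
\]

\begin{lemma}\label{lem:c}
For $y\in\s$ we have $\tr(\pi(x_0)\pi(y)^m)=c\,(e,y)^m/(e,f)^m$. Moreover $\tr(\pi(x_m)\pi(\check\rho)^m)=(-1)^mc$.
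\end{lemma}

\begin{proof}
As a function of $y$, the first trace is a vector of weight $2m$ in $S^m(\s^*)$. So it is a multiple of $(e,y)^m$, and $y=f$ gives the constant. Now apply $\exp(t\ad f)$, which sends $e$ to $e-th-t^2f$. Since $(h,h)=2(e,f)$, we get $\tr(\pi(x(t))\pi(\check\rho)^m)=c\,(-t)^m$.
\end{proof}

Let $p>2m$ be a prime and $R=\Z_{(p)}$. Write $V_R$ and $\s_R$ for the $R$-spans of the $x_j$ and of $e,h,f$. We call $(\pi,x_0)$ \emph{$p$-integral} if $\pi$ and $x_0$ are defined over $\Q$, and if some $R$-lattice of $E$ is stable under $e$, $f$ and $x_0$.

\begin{lemma}\label{lem:lattice}
If $(\pi,x_0)$ is $p$-integral, there is an $R$-lattice $\Lambda\subset E$ stable under $V_R$, $\s_R$ and all the divided powers $\pi(e)^k/k!$, $\pi(f)^k/k!$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the $R$-algebra generated by $\pi(V_R)$ and $\pi(\s_R)$. Since $2m<p$, it preserves a lattice, so it is a finitely generated $R$-module. The operators $(\ad e)^k/k!$ and $(\ad f)^k/k!$ preserve $V_R$ and $\s_R$, hence also $\mathcal O$. Choose a lattice $\Lambda_0$ stable under the divided powers and take $\Lambda=\mathcal O\Lambda_0$.
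\end{proof}

\begin{proposition}\label{pr:prime}
Assume that $p=d$ is prime and that $(\pi,x_0)$ is $p$-integral. Then $\omega_\pi(V)\equiv\varepsilon\,c\pmod p$ for some $\varepsilon\in R^\times$.
\end{proposition}

\begin{proof}
Let $u=\exp\pi(f)$. It preserves $\Lambda$, and $u^p=\exp(p\,\pi(f))$ is the identity on $\Lambda/p\Lambda$. On this space, $\pi(x(a))=u^a\pi(x_0)u^{-a}$ depends only on $a\in\F_p$. We have
\[
\omega_\pi(x(0),\dots,x(p-1))=\Delta\,\omega_\pi(V),\qquad\Delta=\prod_{0\le i<j<p}(j-i)\in R^\times .
\]
By \eqref{eq:omega}, the left-hand side is a sum of signed traces indexed by the cyclic orderings of $\F_p$. Translation by $1$ permutes these orderings. It preserves the signs, because a $p$-cycle is even. It preserves the traces modulo $p$, because it is induced by conjugation by $u$. So only the fixed orderings contribute modulo $p$.

The fixed orderings are $(0,a,2a,\dots,(p-1)a)$ with $a\in\F_p^\times$. The sign of such an ordering is that of multiplication by $a$, namely the Legendre symbol $a^m$. Its trace is
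\[
\tr\big((\pi(x_0)u^a)^p\,u^{-pa}\big)\equiv\big(\tr\,\pi(x_0)u^a\big)^p\equiv\tr\,\pi(x_0)u^a=\frac{a^m\,c}{m!},
\]
where the last equality holds for reasons of weight. Since $a^{2m}=1$, summing over $a$ gives $\Delta\,\omega_\pi(V)\equiv-c/m!$.
\end{proof}

For the second congruence we let $D$ denote the action of $e$ on an $R$-lattice $M$ such that $D^p=0$ on $M/pM$. Tensor products of such lattices have the same property. We call $M$ \emph{projective} if all Jordan blocks of $D$ on $M/pM$ have size $p$, that is, if $M/pM$ is free over $\F_p[D]/(D^p)$. We call $v\in M$ \emph{negligible} if $v\in D^{p-1}M+pM$. The following facts will be used repeatedly.
\begin{itemize}
\item[(N1)] Maps commuting with $D$ preserve negligible elements. In particular, a linear form $M\to R$ vanishing on $DM$ takes negligible elements to $pR$.
\item[(N2)] If $v$ is negligible and $Dw=0$, then $v\otimes w$ is negligible.
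\item[(N3)] If $N$ is projective, so is $N\otimes M$. Hence every element of $N\otimes M$ killed by $D$ is negligible.
\end{itemize}
The first two are immediate. The third is the standard fact that, over a Hopf algebra, the tensor product of a free module with any module is free.

\begin{proposition}\label{pr:twin}
Assume that $p=d+2$ is prime, that $(\pi,x_0)$ is $p$-integral, and that $(e,f)$ and $(x_0,x_{2m})$ lie in $R^\times$. Then $\omega_\pi(V)\equiv\varepsilon\,c\pmod p$ for some $\varepsilon\in R^\times$.
\end{proposition}

\begin{proof}
By \eqref{eq:gram} and the hypotheses, the form is unimodular on $V_R$ and on $\s_R$. For $s\in\s$, let $\beta_s\in\Ext^2V^*$ be the form $\beta_s(y,y')=([s,y],y')$. The trace of $(\ad h)^2$ on $V$ is $\frac43m(m+1)(2m+1)$, which is a unit. So the induced form on $\Ext^2V_R^*$ is unimodular on $\beta(\s_R)$, and we get an orthogonal decomposition
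\[
\Ext^2V_R^*=\beta(\s_R)\oplus N .
\]
We claim that $N$ is projective. Modulo $p$, the operator $D$ has one Jordan block on $V_R^*$, of size $p-2$. So it has $p-2$ blocks on $V_R^*\otimes V_R^*$. Two of them come from the direct summands $\beta(\s_R)$ and $R\cdot(\,,)$, and have sizes $3$ and $1$. The other $p-4$ blocks have size at most $p$ and total dimension $(p-2)^2-4=p(p-4)$. Hence they all have size $p$, which proves the claim.

Consider the algebra $\mathcal E=\Ext V_R^*\otimes\End\Lambda$, on which $D$ acts as a derivation. We have $D^p\equiv0$ on $\mathcal E$, because $\pi(e)^p\in p\End\Lambda$. Let $(\xi_j)$ be the basis dual to $(x_j)$, and let $\theta=\sum\xi_j\otimes\pi(x_j)$. Let $I\colon\mathcal E\to R$ be the trace of the coefficient of $\xi_0\cdots\xi_{2m}$. Then $D\theta=0$, $I\circ D=0$, and $I(\theta^d)=d\,\omega_\pi(V)$.

The element $\theta^2$ is the alternating map $(y,y')\mapsto\pi([y,y'])$. Write $\theta^2=A+B$ according to the decomposition $\g=\s\oplus\s^\perp$. For dual bases $(s_a)$, $(s^a)$ of $\s_R$ we have
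\[
A=\sum_a\beta_{s_a}\otimes\pi(s^a)\in\mathcal E .
\]
Both $A$ and $B$ are $\s$-invariant. Since $\s^\perp$ has no summand of dimension $3$, the element $B$ lies in $N\otimes\End\Lambda$. By (N3) it is negligible. By (N1) and (N2),
\[
d\,\omega_\pi(V)=I\big(\theta(A+B)^m\big)\equiv I(\theta A^m)\pmod p .
\]

It remains to compute $I(\theta A^m)$. It is the trace of the $\s$-equivariant map $V\to V$ given by
\[
v\longmapsto\sum_j\sum_{a_1,\dots,a_m}\tr\big(\pi(v)\pi(s^{a_1})\cdots\pi(s^{a_m})\big)\;(\xi_j\beta_{s_{a_1}}\cdots\beta_{s_{a_m}})(x_0,\dots,x_{2m})\;x_j .
\]
This map is a scalar, which we find by taking $v=x_0$. The forms $\beta_s$ commute, so only the symmetrised trace matters, and this is given by Lemma \ref{lem:c}. The scalar is therefore
\[
c\,(e,f)^{-m}\,(\xi_0\beta_e^m)(x_0,\dots,x_{2m}).
\]
The last factor is $m!$ times the Pfaffian of $\beta_e$ on the span of $x_1,\dots,x_{2m}$. The matrix $\beta_e(x_j,x_k)=(2m-j+1)(x_{j-1},x_k)$, $1\le j,k\le2m$, is antidiagonal with unit entries by \eqref{eq:gram}. So this factor is a unit, and the proposition follows.
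\end{proof}

\section{The proofs for the classical types}\label{sec:classical}

This section proves Theorem \ref{th:classical}. We regard $X_j$ as the element of $U(\fsl_2)$ defined by $(e-th-t^2f)^m=\sum t^jX_j$. In particular $X_0=e^m$ and $X_{2m}=(-f)^m$. Set
\[
\mathrm{St}=\sum_{\sigma}\sgn(\sigma)\,X_{\sigma(0)}\cdots X_{\sigma(2m-1)},
\]
where $\sigma$ runs over the permutations of $\{0,\dots,2m-1\}$. The Casimir element $C=(h+1)^2+4fe$ acts by $n^2$ on the simple module of dimension $n$.

\begin{lemma}\label{lem:kappa}
We have $\mathrm{St}=\kappa_m(C)\,e^m$ for a polynomial $\kappa_m\in\Z[T]$ of degree at most $m(m-1)$.
\end{lemma}

\begin{proof}
The span of $X_0,\dots,X_{2m-1}$ is stable under the nilpotent operator $\ad e$. So $\mathrm{St}$ commutes with $e$, and it has weight $2m$. The centraliser of $e$ in $U(\fsl_2)$ is $\C[C,e]$, which gives the polynomial $\kappa_m$. Next, $\mathrm{St}$ is a linear combination of products of $m$ commutators $[X_i,X_j]$. Its degree in $U(\fsl_2)$ is thus at most $m(2m-1)$, and $2\deg\kappa_m+m\le m(2m-1)$.

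For integrality, use the Verma module with lowest weight vector $v$ of weight $1-n$, where $n$ is an indeterminate. In the basis $(e^kv)$, the matrices of $e,h,f$ have entries in $\Z[n]$, and $C$ acts by $n^2$. The $X_j$ are noncommutative polynomials in $e,h,f$ with integer coefficients. So the identity $\mathrm{St}\,v=\kappa_m(n^2)e^mv$ shows that $\kappa_m(n^2)\in\Z[n]$.
\end{proof}

The next lemma is a form of the nonvanishing of the $2m$-commutator of differential operators of order $m$. The result and the idea of counting paths are due to Dzhumadil'daev and Yeliussizov \cite{Dzh,DY}. We give a short proof.

\begin{lemma}\label{lem:paths}
We have $\kappa_m(m^2)\ne0$.
\end{lemma}

\begin{proof}
Let $\fsl_2$ act on $\C[y]$ by
\[
e=\partial,\qquad h=-2y\partial+m-1,\qquad f=-y^2\partial+(m-1)y .
\]
Then $C$ acts by $m^2$. One has $[f,b\,\partial^m]=(2myb-y^2b')\,\partial^m$ for $b\in\C[y]$, so $X_j$ acts by $\binom{2m}jy^j\partial^m$.

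Let $\xi_0,\dots,\xi_{2m-1}$ be Grassmann variables and $a=\sum\xi_jy^j/j!$. Then $(a\partial^m)^{2m}$ is a nonzero multiple of $\xi_0\cdots\xi_{2m-1}\,\mathrm{St}$. It therefore suffices to show that it does not kill $y^m/m!$. In other words, putting $w_1=a$ and $w_{k+1}=a\,\partial^mw_k$, we must show that $w_{2m}\ne0$.

For $J=\{j_1<\dots<j_k\}\subset\{0,\dots,2m-1\}$, set $a_J=(\partial^{j_1}a)\cdots(\partial^{j_k}a)$. Then $\partial a_J$ is the sum of the $a_{J'}$, where $J'$ is obtained from $J$ by raising one element by $1$ to a free place. Also $a\,a_J$ equals $a_{\{0\}\cup J}$ if $0\notin J$, and $0$ otherwise. No signs occur in these rules. Hence $w_{2m}$ is $a_{\{0,\dots,2m-1\}}$ times the number of paths from $\{0\}$ to $\{0,\dots,2m-1\}$, where each stage of a path consists of $m$ raisings followed by the insertion of $0$.

To exhibit one path, let
\[
S_{2i}=\{m-i+1,\dots,m+i-1\},\qquad S_{2i+1}=\{m-i,\dots,m+i\}\setminus\{m\}.
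\]
For $1\le k\le2m$, the set $S_k\subset\{1,\dots,2m-1\}$ has $k-1$ elements, with sum $m(k-1)$. Listed in increasing order, $S_{k+1}$ is termwise at least $\{0\}\cup S_k$. So it is reached from $\{0\}\cup S_k$ by $m$ raisings, moving the largest elements first. Thus the number of paths is positive. Finally $a_{\{0,\dots,2m-1\}}=\xi_0\cdots\xi_{2m-1}\neq 0$ at $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classical}]
Take $\g=\fsl_n$, $\pi=\pi_n$ and $x_0=e^m$. This pair is $p$-integral for every prime $p>2m$. We have
\[
c=\tr(e^mf^m)=\sum_{k}\ \prod_{i=k+1}^{k+m}i(n-i)=(m!)^2\sum_k\binom{k+m}m\binom{n-k-1}m=(m!)^2\binom{n+m}{2m+1},
\]
where $k$ runs from $0$ to $n-m-1$. By cyclicity of the trace and Lemma \ref{lem:kappa},
\[
\omega_{\pi_n}(X_0,\dots,X_{2m})=\tr(X_{2m}\,\mathrm{St})=(-1)^m\kappa_m(n^2)\,c .
\]
This is the stated formula, and (1) is Lemma \ref{lem:paths}.

Let $p=d$ be prime. For $m<n\le m+p$ we have $\binom{n+m}p\equiv1$, so $c$ is a unit. Then $p\nmid\kappa_m(n^2)$ by Proposition \ref{pr:prime}. These $n$ represent all residues modulo $p$, and $\kappa_m\in\Z[T]$. This proves (2).

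Let $p=d+2$ be prime and take $n=m+1$. Then $c=(m!)^2$, $(x_0,x_{2m})=(-1)^mc$ and $(e,f)=m(m+1)(m+2)/6$ are units. By Proposition \ref{pr:twin}, $p\nmid\kappa_m((m+1)^2)$. Since $2(m+1)\equiv-1$, this proves (3).
\end{proof}

\begin{remark}\label{rem:sign}
If $\kappa_m(n^2)=0$, then $n^2-m^2$ divides the nonzero integer $\kappa_m(m^2)$. So the possible exceptions in Theorem \ref{th:main}(3) can be bounded effectively. As an illustration, not used in any proof, direct expansion gives, up to constant factors,
\[
\kappa_2=5T-44,\qquad\kappa_3=7T^4-2093\,T^3+131089\,T^2-2946615\,T+21701196 .
\]
The value $\kappa_3(n^2)$ changes sign between $n=14$ and $n=15$. So the conjecture cannot follow from a positivity that is uniform in $n$.
\end{remark}

\section{The proofs for the exceptional types}\label{sec:exceptional}

In this section $\g$ is exceptional and $m>1$ is an exponent. The exponents are distinct, so $V$ is unique and the primitive forms of degree $d$ make up a line. It is thus enough to find one representation $\pi$ with $\omega_\pi(V)\ne0$.

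Let $p>2m$ be a prime. Then $p\ge11$, so $p\nmid|W|$. The form $(\,,)$ is unimodular on the Chevalley lattice $\g_R$ and on $\h_R$. We use the following results of Veldkamp \cite{Vel}, valid when $p\nmid|W|$; see also \cite[\S7]{Jan}. Over $\overline{\F}_p$, the polynomial invariants of the adjoint group restrict isomorphically onto the $W$-invariants on $\h$, and they are generated by homogeneous polynomials of degrees $m_i+1$. The differentials of these generators at $e$ are linearly independent, and the centraliser of $e$ in the Lie algebra has dimension $r$.

For a representation $\pi$, define $\nabla\colon\g\to\g$ by $(\nabla(y),y')=\tr(\pi(y)^m\pi(y'))$. It preserves $\g_R$. Let $z$ be the component of $\nabla(\check\rho)\in\h$ in $V\cap\h$.

\begin{lemma}\label{lem:unit}
Assume \eqref{eq:sep}. There is a representation $\pi$ such that $\nabla(e)\ne0$, $z\in\h_R$ and $(z,z)\in R^\times$. For this $\pi$,
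\begin{equation}\label{eq:rohr}
(\ad e)^mz=(-1)^m\,m!\,\nabla(e).
\end{equation}
If $x_0$ is normalised by $x_m=z$, then $(\pi,x_0)$ is $p$-integral, and $c$ and $(x_0,x_{2m})$ are units.
\end{lemma}

\begin{proof}
Since $m+1<p$, the $(m+1)$-th powers of weights span the polynomials of degree $m+1$ on $\h$ modulo $p$. Averaging over $W$, we see that every invariant of degree $m+1$ modulo $p$ is a linear combination of the polynomials $\tr\pi^{m+1}$. By Veldkamp's theorem we can therefore choose $\pi$ with $\nabla(e)\notin p\g_R$.

We now use the argument of Alekseev and Rohr (see \cite{Rohr} and \cite[\S3.2]{Jos1}). By equivariance,
\[
\exp(t\ad e)\,\nabla(\check\rho)=\nabla(\check\rho-te).
\]
The right-hand side has degree $m$ in $t$, with leading coefficient $(-1)^m\nabla(e)$. So $\nabla(\check\rho)$ has no component in the $V_i$ with $m_i>m$, and \eqref{eq:rohr} follows.

The operator $\ad f\,\ad e$ preserves $\h_R$, is self-adjoint, and acts by $m_i(m_i+1)$ on $V_i\cap\h$. By \eqref{eq:sep}, the orthogonal projection onto $V\cap\h$ is a polynomial in this operator with coefficients in $R$. Hence $z\in\h_R$, and $V\cap\h_R$ is an orthogonal direct summand of $\h_R$. By \eqref{eq:rohr}, $z\notin p\h_R$. So $z$ generates this summand and $(z,z)$ is a unit.

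The vector $x_0=\frac{m!}{(2m)!}(\ad e)^mz$ lies in $\g_R$ and satisfies $x_m=z$. By Lemma \ref{lem:c}, $c=(-1)^m(z,\nabla(\check\rho))=(-1)^m(z,z)$. By \eqref{eq:gram}, $(x_0,x_{2m})$ is a unit too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exceptional}]
Take $\pi$ and $x_0$ as in Lemma \ref{lem:unit}. By Proposition \ref{pr:prime} if $p=d$, and by Proposition \ref{pr:twin} if $p=d+2$, the number $\omega_\pi(V)$ is a unit of $R$.
\end{proof}

The rest of the section proves Theorem \ref{th:E7}. We first compute the norm of $\omega=\omega_\pi$, and this is where Theorem \ref{th:kostant} is used. We identify $\g$ with $\g^*$, write $\langle\,,\rangle$ for the induced form on $\Ext\g$, and define $\Cl(\g)$ by $xy+yx=2(x,y)$. Let $\tau\colon U(\g)\to\Cl(\g)$ be the spin homomorphism. Its associated graded map $\lambda\colon S(\g)\to\Ext\g$ sends $x\in\g$ to the $2$-form $-\frac12(x,[\cdot,\cdot])$, and it kills the invariants of positive degree. We use the following results of Kostant \cite{Kos97} and Bazlov \cite{Baz}, in the form in which they appear in \cite{AM}.
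\begin{itemize}
\item[(K1)] We have $q(\omega)^2=\pm\langle\omega,\omega\rangle$, and $\hc_{\rm odd}$ is multiplicative on invariants.
\item[(K2)] There is an equivariant linear map $x\mapsto u_x$ from $\g$ to the elements of $U(\g)$ of degree at most $m$, such that $q(\iota_x\omega)=\tau(u_x)$.
\item[(K3)] For $a\in U(\g)$, $\hc_{\rm odd}(\tau(a))$ is the value at $\rho$ of the Harish-Chandra projection $\hc(a)$.
\end{itemize}

\begin{lemma}\label{lem:norm}
Let $\g$ be of type $E$ and let $\pi$ be as in Lemma \ref{lem:unit}. Then $\langle\omega,\omega\rangle=\pm\binom{2m}m^2(z,z)$.
\end{lemma}

\begin{proof}
Let $y=\hc_{\rm odd}(q(\omega))$. By Theorem \ref{th:kostant} it is a multiple of $z$. By (K1), $\langle\omega,\omega\rangle=\pm(y,y)$. By (K2) and (K3), $(y,x)=\hc(u_x)(\rho)$ for $x\in\h$.

Let $\sigma_x\in S^m(\g)$ be the symbol of $u_x$, and view $\sigma$ as an equivariant polynomial map $\g\to\g$. Since $\nabla(e)\ne0$, the polynomial $\tr\pi^{m+1}$ is indecomposable, and so $\omega\neq0$. By \cite{Kos63}, $\sigma$ is a multiple of $\nabla$ plus a sum of equivariant maps multiplied by invariants of positive degree. The latter terms vanish at $e$ and are killed by $\lambda$. Now \eqref{eq:omega} gives $\iota_x\omega=(-2)^m\lambda\big((\nabla(\cdot),x)\big)$, while (K2) gives $\iota_x\omega=\lambda(\sigma_x)$. Therefore
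\[
\sigma(e)=(-2)^m\nabla(e).
\]

Let $M$ be the Verma module with highest weight vector $v$ of weight $\rho$. For dual bases $(b_k)$, $(b^k)$ of $\g$, the vector $\Phi=\sum u_{b_k}v\otimes b^k\in M\otimes\g$ has weight $\rho$ and is killed by $\mathfrak n_+$. Write $\Phi=\sum_{k\geq0}\Phi_k$, where $\Phi_k\in M\otimes\g^{(k)}$ and $\g^{(k)}$ is the part of $\g$ of height $k$. Then $\Phi_0=v\otimes y$.

If $\beta$ is a root of height $k>0$, the Casimir element shows that $\sum_{\alpha>0}f_\alpha e_\alpha$ acts on $M_{\rho-\beta}$ by $\frac12(|2\rho|^2-|2\rho-\beta|^2)=2k-1$. Since $(e_\alpha\otimes1)\Phi=-(1\otimes\ad e_\alpha)\Phi$, we get
\[
(2k-1)\,\Phi_k=-\sum_{\alpha>0}(f_\alpha\otimes\ad e_\alpha)\,\Phi_{k-{\rm ht}\,\alpha}.
\]
Let $\psi\colon M\to\C$ be the Whittaker functional, defined by $\psi(v)=1$ and $\psi(f_iv')=\psi(v')$ for all $i$ and all $v'\in M$. It vanishes on $f_\alpha M$ when $\alpha$ is not simple. So the vectors $w_k=(\psi\otimes1)\Phi_k$ satisfy
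\[
w_0=y,\qquad(2k-1)\,w_k=-[e,w_{k-1}].
\]
Since $u_x$ has degree at most $m$, only products of $m$ simple root vectors $f_i$ contribute to $w_m$. This means that $w_m=\sigma(e)$. Hence
\[
(\ad e)^my=2^m\cdot1\cdot3\cdots(2m-1)\,\nabla(e).
\]
Comparing with \eqref{eq:rohr}, we obtain $y=\pm\binom{2m}mz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E7}]
Let $\g=E_7$, $m=7$ and $p=23$. Condition \eqref{eq:sep} holds, and $(e,f)=399$ is a unit. Take $\pi$ and $x_0$ as in Lemma \ref{lem:unit}. Then $\omega=\omega_\pi$ is integral on $\g_R$, and $\langle\omega,\omega\rangle$ is a unit by Lemma \ref{lem:norm}. We assume that $\omega(V)\equiv0\pmod p$ and derive a contradiction.

The form is unimodular on $\fa=\s_R\oplus V_R$, so there is an orthogonal decomposition $\g_R=\fa\oplus N$. There is no root of height $23$, hence $D^p=\ad(e^{[p]})=0$ modulo $p$. By Veldkamp's theorem, $D$ has seven Jordan blocks on $\g_R/p\g_R$. Two of them make up $\fa$. The other five have total dimension $133-18=5\cdot23$. Thus $N$ is projective.

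We regard alternating forms as tensors. Their degrees are less than $p$, so this only changes pairings by units. By (N1) and (N3), in a contraction of $\s$-invariant tensors on $\g_R$, all terms involving $N$ are negligible. We apply this twice to the restriction $\bar\omega$ of $\omega$ to $\fa$. First, $\langle\bar\omega,\bar\omega\rangle\equiv\langle\omega,\omega\rangle$ is a unit. Second, let $[\,,]'$ be the bracket followed by the projection onto $\fa$, and for a $k$-form $\alpha$ on $\fa$ put
\[
L\alpha(y;y_1,\dots,y_k)=\sum_i\alpha(y_1,\dots,[y,y_i]',\dots,y_k),\qquad y,y_i\in\fa .
\]
Since $\omega$ is $\g$-invariant, the tensor $L\bar\omega$ is negligible.

The lattice $\fa$ is unimodular of rank $18$. So the Hodge operator is an isomorphism $\Ext^{15}\fa^*\to\Ext^3\fa^*$. It multiplies pairings by a unit, and it commutes with the skew operators $[y,\cdot]'$. Let $\eta$ be the image of $\bar\omega$. It is an $\s$-invariant $3$-form on $\fa$ such that $\langle\eta,\eta\rangle$ is a unit and $L\eta$ is negligible.

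Write $\eta=\eta_0+\eta_1+\eta_2+\eta_3$, where $\eta_i$ has $i$ arguments in $V$ and $3-i$ in $\s$. The form $\eta_0$ corresponds to $\omega(V)$ up to a unit, so $\eta_0\equiv0$. We have $\eta_1=0$, because $V\not\cong\Ext^2\s$. Since $\s$ occurs once in $\Ext^2V$, there is $b\in R$ with $\eta_2(s,v,v')=b\,([s,v],v')$. The Casimir element of $\s$ for the form $(\,,)$ acts on $\s$ and on $V$ by the units
\[
C_\s=\frac4{(e,f)},\qquad C_V=\frac{2m(m+1)}{(e,f)} .
\]

For $y,v\in V_R$ and $s,s'\in\s_R$ we compute
\[
L\eta(y;s,s',v)\equiv-b\,X(y,s,s',v),\qquad\text{where}\quad X(y,s,s',v)=([[s,s'],y],v).
\]
So $bX$ is negligible, and $b\,\langle X,X\rangle\equiv0$ by (N1). But $\langle X,X\rangle=\pm15\,C_\s C_V$ is a unit. Hence $b\equiv0$ and $\eta\equiv\eta_3$.

It follows that, for $y,v,v'\in V_R$ and $s\in\s_R$,
\[
L\eta(y;s,v,v')\equiv Y(y,s,v,v'),\qquad\text{where}\quad Y(y,s,v,v')=\eta_3([y,s],v,v').
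\]
So the invariant tensor $Y$ is negligible, and $\langle Y,Y\rangle\equiv0$. As tensors, $\langle Y,Y\rangle=\pm C_V\langle\eta_3,\eta_3\rangle$. Therefore $\langle\eta,\eta\rangle\equiv0$, which is the required contradiction.
\end{proof}

\begin{remark}
For $E_8$ and $m=17$, the number $d=35$ is composite, and \eqref{eq:sep} fails for $p=37$ because $19$ is an exponent. Our arguments give no information in this case.
\end{remark}

\appendix
\section{Exponents and primes}\label{app}

The table lists the exponents $m>1$ of each exceptional algebra, with the prime $p\in\{2m+1,2m+3\}$ used in Theorem \ref{th:exceptional}. Condition \eqref{eq:sep} says that no other exponent is congruent to $m$ or to $-m-1$ modulo $p$. It is checked at a glance, as is the condition $p\nmid(e,f)$ when $p=2m+3$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|}
\hline
$\g$ & $(e,f)$ & pairs $(m,p)$ & other $m>1$\\
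\hline
$G_2$ & $2^2\cdot7$ & $(5,11)$ & \\
$F_4$ & $2^2\cdot3\cdot13$ & $(5,11)$, $(7,17)$, $(11,23)$ & \\
$E_6$ & $2^2\cdot3\cdot13$ & $(4,11)$, $(5,11)$, $(7,17)$, $(8,17)$, $(11,23)$ & \\
$E_7$ & $3\cdot7\cdot19$ & $(5,11)$, $(9,19)$, $(11,23)$, $(13,29)$, $(17,37)$ & $7$\\
$E_8$ & $2^3\cdot5\cdot31$ & $(7,17)$, $(11,23)$, $(13,29)$, $(19,41)$, $(23,47)$, $(29,59)$ & $17$\\
\hline
\end{tabular}
\end{center}

\end{document}
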